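\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\LOCAL}{$\mathsf{LOCAL}$}
\newcommand{\DTV}[2]{d_{\mathrm{TV}}\left({#1},{#2}\right)}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pick}{\mathrm{pick}}
\newcommand{\e}{\mathrm{e}}

\title{On Las Vegas Distributed Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Yin showed that in the \LOCAL{} model, for self-reducible distributions defined by local constraints, exact sampling reduces to approximate inference, and hence to approximate sampling, with a multiplicative overhead of $O(\log^2 n)$ in time. Their sampler may fail, and it is exact only conditionally on success.

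We study Las Vegas samplers, which never fail and follow the target distribution exactly. For self-reducible classes of instances, we prove the following.
\begin{itemize}
\item For \emph{all} joint distributions, Las Vegas sampling reduces to approximate inference with overhead $O(\log^2 n)$.
\item For distributions defined by local constraints, it reduces to approximate sampling with overhead $O(\log n)$. If the approximate sampler has small multiplicative error, there is no overhead, for all joint distributions.
\item The overhead over inference cannot be constant: there are distributions with strong spatial mixing for which inference takes $O(\log n)$ rounds and sampling takes $\Omega(\log n\log\log n/\log\log\log n)$ rounds.
\end{itemize}
We also show that exponential decay of total influence gives Las Vegas sampling in $O(\log n)$ rounds, with no bound on degrees or marginals. This gives the optimal round complexity for the hardcore model up to the uniqueness threshold.
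\end{abstract}

\section{Introduction}
An instance of a distributed sampling problem is a network $G=(V,E)$ whose local inputs specify a joint distribution $\mu$ over $\Sigma^V$. Feng and Yin~\cite{FY} compared three tasks for such instances, under arbitrary conditioning on the values of some nodes (self-reducibility). They proposed a fourth task in an open problem.
\begin{itemize}
\item Approximate inference: each node estimates its own marginal distribution.
\item Approximate sampling: the joint output is close to $\mu$ in distribution.
\item Fixed-time exact sampling: the algorithm stops at a fixed time, and each node may report a failure. Conditioned on no failure, the output follows $\mu$.
\item Las Vegas sampling: the running time is random, no node fails, and the output follows $\mu$.
\end{itemize}
Their distributed version of the Jerrum--Valiant--Vazirani (JVV) sampler~\cite{JVV} turns $t$-round inference into fixed-time exact sampling in $O(t\log^2 n)$ rounds, provided that $\mu$ is defined by local constraints~\cite[Theorem~4.2]{FY}. We call the factor $\log^2 n$ the \emph{overhead} of the reduction. This theorem leaves three questions.

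\vspace{6pt}
\noindent\textbf{Question 1:} \emph{Does exact sampling require local constraints?}

The two approximate tasks are equivalent for all joint distributions, but the distributed JVV sampler relies on the Markov property. Fu, Jiang and Yin~\cite{FJY} later showed how to remove certifiable failures from any \LOCAL{} algorithm. Applied to the JVV sampler, their theorem gives a Las Vegas sampler with overhead $\widetilde O(\log^8 n\log^6\frac1\epsilon)$ with probability $1-\epsilon$. This answers the open problem, again for distributions defined by local constraints.

\vspace{6pt}
\noindent\textbf{Question 2:} \emph{How much slower is exact sampling than approximate sampling?}

The known reduction uses an approximate sampler only to compute marginals. It then simulates a sequential algorithm on a network decomposition~\cite{GKM}. The overhead is the product of the number of colors and the diameter of the clusters, each of which is logarithmic. One may hope to do better by using the samples themselves.

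\vspace{6pt}
\noindent\textbf{Question 3:} \emph{Can sampling be as fast as inference?}

The ideal form of the theorem would have constant overhead. Strong spatial mixing would then give sampling in $O(\log n)$ rounds instead of the $O(\log^3 n)$ rounds of~\cite[Corollary~5.3]{FY}, matching the lower bounds of~\cite{FSY,GJL}.

\subsection{Our results}
We answer the first and third questions, and improve the bound for the second.

\paragraph{Main results:}
The following hold for self-reducible classes of instances. The time bounds hold with high probability, and the output distribution is always exact.
\begin{itemize}
\item For all joint distributions, Las Vegas sampling reduces to approximate inference with overhead $O(\log^2 n)$. The expected time of each individual node has overhead $O(\log n)$ (Theorem~\ref{thm:infer}). Thus the hypothesis of local constraints can be dropped.
\item For distributions defined by local constraints, Las Vegas sampling reduces to approximate sampling with overhead $O(\log n)$ (Theorem~\ref{thm:sample}). All clusters verify a draft sample simultaneously, so that the two parameters of the network decomposition are added rather than multiplied.
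\item Constant overhead over inference is impossible, even for approximate sampling. Under all hypotheses of~\cite[Corollary~5.3]{FY}, sampling can require $\Omega\big(\log n\cdot\frac{\log\log n}{\log\log\log n}\big)$ rounds (Theorem~\ref{thm:lower}).
\end{itemize}

\paragraph{Minor results:}
\begin{itemize}
\item For all joint distributions, a sampler with small multiplicative error can be made Las Vegas without any extra rounds (Theorem~\ref{thm:mult}).
\item For fixed-time exact sampling, the hypothesis of local constraints cannot be dropped (Proposition~\ref{prop:fixed}). A random running time is therefore necessary in the first main result.
\end{itemize}

\paragraph{Applications in the \LOCAL{} model:}
If strong spatial mixing is strengthened to exponential decay of total influence, then $O(\log n)$ rounds suffice (Theorem~\ref{thm:influence}). For the hardcore model with fugacity $\lambda\le(1-\theta)\lambda_c(\Delta)$, this gives a Las Vegas sampler with $O(\theta^{-2}\log n)$ rounds, uniformly in the maximum degree $\Delta$. Earlier $O(\log n)$-round exact samplers needed $\lambda<1/\Delta$~\cite{GJL,PS}.

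The closest work to this application is by Liu, Wang, Yin and Zhou~\cite{LWYZ}, in the sequential probe model. They sample a hardcore spin exactly in constant expected time in the same regime, and they treat general spin systems under coupling independence and a lower bound on marginals.

\paragraph{Ideas from earlier work:}
Deciding most samples from a local estimate and refining only when necessary follows Anand and Jerrum~\cite{AJ}. Rare but expensive corrections of an approximate sampler appear in~\cite{GLMP}. Guessing and then verifying is used for parallel sampling in~\cite{AGR,ABC}, and correlated sampling is used for this purpose in~\cite{LY,AGR}. One of our couplings is a form of disagreement percolation~\cite{BM}. The lower bound adapts the iterated CHSH problem of Balliu et al.~\cite{Balliu}, and its proof is a form of round elimination. The new point there is that such games define Gibbs distributions with local marginals under every conditioning.

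\subsection{Organization of the paper}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:general}, \ref{sec:verify} and~\ref{sec:decay} treat Questions 1, 2 and 3 respectively. Section~\ref{sec:conclusion} states what remains open.

\section{Models and Definitions}\label{sec:model}

\paragraph{Instances:}
We use the framework of~\cite{FY}. A class $\mathfrak M=\{\mu_{(G,\boldsymbol x)}\}$ assigns distributions over $\Sigma^V$ to connected graphs $G=(V,E)$ with local inputs $\boldsymbol x$. Each input contains a unique ID, the alphabet $\Sigma$, and a common polynomial upper bound $n\ge 2$ on $|V|$. We have $q=|\Sigma|\le\poly(n)$.

A \emph{pinning} is a partial configuration $\tau$ that is feasible, that is, has positive probability. Vertices outside its domain are \emph{free}. An \emph{instance} is a triple $(G,\boldsymbol x,\tau)$, and its target is the conditional distribution $\mu^\tau$. We write $\mu^\tau_S$ for the marginal on $S$, $\tau\wedge\sigma$ for the union of two partial configurations, and $B_r(v)$ for the ball of radius $r$ around $v$.

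\paragraph{The \LOCAL{} Model:}
The \emph{$r$-view} of $v$ consists of the graph, the inputs and the pinning within distance $r$ of $v$. Each node also has an independent infinite string of random bits. In an $r$-round algorithm, the output of $v$ is an arbitrary function of its $r$-view and of the random bits in $B_r(v)$. On a view that occurs in no instance, we let the output be a default symbol.

\paragraph{Approximate Tasks:}
A distribution $\nu$ approximates $\pi$ with \emph{error} $\delta$ if $\DTV{\nu}{\pi}\le\delta$, and with \emph{multiplicative error} $\delta$ if $\e^{-\delta}\pi\le\nu\le\e^{\delta}\pi$ pointwise. The latter implies the former. In approximate inference, each node $v$ computes an approximation $\hat\mu^\tau_v$ of $\mu^\tau_v$. Such algorithms may be assumed deterministic~\cite[Proposition~3.3]{FY}. In approximate sampling, the law of the joint output approximates $\mu^\tau$; as in~\cite[Theorem~3.4]{FY}, any failure probability is counted in the error. Time bounds $t(n,\delta)$ are at least $1$ and non-increasing in $\delta$.

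\paragraph{Exact Tasks:}
A \emph{fixed-time exact sampler} runs for a fixed number of rounds. The expected number of nodes that report failure is $O(1/n)$, and conditioned on no failure the output has law $\mu^\tau$.

\begin{definition}[Las Vegas sampling]
In a \emph{Las Vegas sampler}, each node $v$ commits irrevocably to a value $X_v$ at an almost surely finite time $T_v$, using only the information within distance $T_v$. The vector $X$ has law exactly $\mu^\tau$. The \emph{time} of the sampler is $\max_vT_v$.
\end{definition}
In terms of message passing, a node that has committed continues to relay messages. Throughout, $0<\epsilon\le 1/2$.

\paragraph{Local Gibbs Distributions:}
A class consists of \emph{local Gibbs distributions} if each $\mu$ is proportional to a product of nonnegative factors whose scopes have diameter at most a constant $\ell$, and each node knows the factors that involve it. It is \emph{locally admissible} if a partial configuration is feasible whenever no factor with scope inside its domain vanishes on it.

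A class has \emph{strong spatial mixing} with rate $\delta_n(\cdot)$ if $\DTV{\mu_v^\sigma}{\mu_v^\tau}\le\delta_n(r)$ whenever the pinnings $\sigma,\tau$ have the same domain and differ only at distance at least $r$ from $v$. The decay is \emph{exponential at rate $\alpha$} if $\delta_n(r)=\poly(n)\,\alpha^r$.

\begin{lemma}[{Feng, Yin~\cite[Theorem~3.4, Lemma~4.1, Theorem~5.1]{FY}}]\label{lem:FY}
\leavevmode
\begin{enumerate}
\item Sampling with error $\delta$ in $t$ rounds gives inference with error $\delta$ in $t$ rounds.
\item For local Gibbs distributions and $0<\eta<1$, inference with error $\frac{\eta}{5qn}$ in $t$ rounds gives inference with multiplicative error $\eta$ in $O(t)$ rounds.
\item For locally admissible, local Gibbs distributions, strong spatial mixing with rate $\delta_n(\cdot)$ gives inference with error $\delta_n(r)$ in $r+O(1)$ rounds.
\end{enumerate}
\end{lemma}

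\paragraph{Two Tools:}
We use network decomposition in the following form.

\begin{lemma}[Linial, Saks~\cite{LS}]\label{lem:LS}
For every $r\ge1$, in $O(r\log n)$ rounds one can partition $V$ into color classes $V_1,V_2,\ldots$, and each class into named clusters, with the following properties. Every cluster has diameter $O(r\log n)$ in the metric of $G$. Distinct clusters of the same color are at distance greater than $r$. Each node has color greater than $k$ with probability at most $(3/4)^k$.
\end{lemma}
One phase of~\cite{LS}, run on $G^r$, takes $O(r\log n)$ rounds and places each node in such a cluster with probability at least $1/4$. To obtain the lemma, run independent phases \emph{simultaneously} on the whole graph, and let each node keep the first phase that clusters it.

The next lemma reduces the construction of a Las Vegas sampler to the existence of a coupling.

\begin{lemma}[completion]\label{lem:complete}
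Suppose that an $R$-round algorithm computes a \emph{draft} $Y\in\Sigma^V$ and a set of \emph{waiting} nodes. Suppose that on every instance its outcome can be coupled with $X\sim\mu^\tau$ so that $X_v=Y_v$ at all nodes that do not wait. Then there is a Las Vegas sampler in which these nodes commit at time $R$.
\end{lemma}
\begin{proof}
A node that does not wait commits to $Y_v$. A waiting node gathers the whole network and recomputes the outcome. It then draws $X$ from its conditional law given the outcome, using random bits reserved for this purpose at the node with the smallest ID. All waiting nodes obtain the same $X$.
\end{proof}
Gathering the network takes $O(n)$ rounds. Hence if the probability that some node waits is at most $1/n$, the expected time is $R+O(1)$.

\section{Exact Sampling without Local Constraints}\label{sec:general}

\subsection{Approximate Inference $\implies$ Las Vegas Sampling}

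\begin{theorem}\label{thm:infer}
Let $\mathfrak M$ be any class of joint distributions for which inference with error $\delta$ takes $t(n,\delta)$ rounds. There is a Las Vegas sampler whose time, for every $\epsilon$, is
\[
O\left(t\left(n,\frac{\epsilon}{12qn^2}\right)\log n\,\log\frac n\epsilon\right)
\]
with probability at least $1-\epsilon$. Moreover, $\mathbb E[T_v]=O\big(t(n,\frac1{2qn^2})\log n\big)$ for every node $v$.
\end{theorem}
\begin{proof}
Let $\delta_0=\frac1{2qn^2}$ and $t_0=t(n,\delta_0)$. Apply Lemma~\ref{lem:LS} with $r=t_0$. Order the free vertices by color, then by cluster, then by ID. Each free vertex $v$ draws $U_v$ uniformly from $[0,1]$. Fix an order on $\Sigma$, let $F_v$ be the cumulative distribution function of $\mu_v^{\tau\wedge X_{<v}}$, and define
\[
X_v=\min\{c\mid F_v(c)\ge U_v\}.
\]
By the chain rule, $X\sim\mu^\tau$.

Inference with error $\delta$ gives an estimate $\hat F_v$ with $|\hat F_v-F_v|\le\delta$. This determines $X_v$ unless $U_v$ is within $\delta$ of a value of $\hat F_v$. Given the decomposition and the earlier uniform variables, such an attempt fails with probability at most $2q\delta$. We make attempts with errors $\delta_0,\delta_0/2,\delta_0/4,\ldots$, and let $r_v$ be the radius used by the first successful one. Call $v$ \emph{slow} if its first attempt fails, and let $s$ be the number of slow vertices.

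Draw an arc from each free vertex $v$ to every earlier free vertex in $B_{r_v}(v)$. Then $X_v$ can be computed by recursion along the arcs. An arc from a vertex that is not slow either stays in its cluster or lowers the color. Since clusters are intervals of the order, a directed path never returns to a cluster that it has left. Thus a directed path from a vertex $v$ of color $k$ visits at most $k+s$ clusters, and
\begin{equation}\label{eq:time}
T_v=O\left((k+s)\big(t_0\log n+\max_u r_u\big)\right).
\end{equation}

Each of the following holds with probability at least $1-\epsilon/3$.
\begin{itemize}
\item All colors are $O(\log\frac n\epsilon)$, by Lemma~\ref{lem:LS}.
\item $s=O(\log\frac1\epsilon)$, because $\Pr[s\ge j]\le n^j(2q\delta_0)^j=n^{-j}$.
\item Every vertex succeeds no later than the first attempt with error at most $\frac{\epsilon}{6qn}$. That error is at least $\frac{\epsilon}{12qn^2}$.
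\end{itemize}
With~\eqref{eq:time}, this proves the first bound. For the second, note that $\mathbb E[k]\le4$, that $\max_ur_u\le t_0$ when $s=0$, and that $\Pr[s>0]\le1/n$. When $s>0$, a node still needs only $O(n)$ rounds, since by then it knows the whole network.
\end{proof}

Conversely, stopping a Las Vegas sampler at a time by which it has finished with probability $1-\delta$ gives a sampler with error $\delta$. Hence for every class, if one of approximate inference, approximate sampling and Las Vegas sampling takes $\poly(\log n,\log\frac1\delta)$ rounds, then so do the other two.

\subsection{Fixed Running Time Needs Local Constraints}

\begin{proposition}\label{prop:fixed}
There is a class with $q=2$ for which inference with error $\delta\le 1/2$ takes $O(\log^2\frac1\delta)$ rounds, while fixed-time exact sampling takes $\Omega(\sqrt n)$ rounds.
\end{proposition}
\begin{proof}
The network is a path with $n$ nodes, and its first node holds an input bit $b$. The outputs are independent bits. All are uniform, except that the last equals $1$ with probability $\frac12+b\,2^{-\sqrt n}$. For $\delta\ge2^{-\sqrt n}$, inference needs no communication. For smaller $\delta$, it needs at most $n\le\log_2^2\frac1\delta$ rounds.

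Consider a fixed-time exact sampler with $1\le T\le n/8$ rounds. Cut the path into $m=\lfloor n/2T\rfloor\ge4$ blocks of at least $2T$ nodes each. For $I\subseteq[m]$, let $F_I$ be the event that every block in $I$ contains a failure. Let $S$ be the event of no failure, and $E$ the event that the last node outputs $1$. Write $P_b$ for probability under input $b$. By inclusion and exclusion,
\begin{multline*}
P_1(E\cap S)P_0(S)-P_0(E\cap S)P_1(S)\\
=\sum_{I,J\subseteq[m]}(-1)^{|I|+|J|}\big(P_1(E\cap F_I)P_0(F_J)-P_0(E\cap F_I)P_1(F_J)\big).
\end{multline*}

Suppose that some $j\in\{2,\ldots,m-1\}$ lies outside $I\cup J$, and take the smallest such $j$. The outcomes on the two sides of block $j$ are independent, and those on the right do not depend on $b$. Exchanging the parts of $I$ and $J$ to the left of $j$ therefore negates the term. All these terms cancel.

In each remaining term, $I$ or $J$ contains at least $(m-2)/4$ pairwise non-adjacent blocks. These fail independently, each with probability $O(1/n)$. For large $n$, the sum is thus at most $4^m\cdot O(1/n)^{(m-2)/4}\le2^{-m}$. By exactness, the left side equals $2^{-\sqrt n}P_0(S)P_1(S)\ge2^{-\sqrt n-2}$. Hence $m\le\sqrt n+2$.
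\end{proof}

\section{From Approximate to Exact Sampling}\label{sec:verify}

\subsection{Approximate Sampling $\implies$ Las Vegas Sampling}

\begin{theorem}\label{thm:sample}
Let $\mathfrak M$ be a class of local Gibbs distributions for which sampling with error $\delta$ takes $t(n,\delta)$ rounds. For every $\epsilon$, there is a Las Vegas sampler whose time is
\[
O\left(t\left(n,\frac{\epsilon}{20qn^2}\right)\log\frac n\epsilon\right)
\]
with probability at least $1-\epsilon$.
\end{theorem}

Let $\eta=\frac{\epsilon}{4n}$ and $\delta=\frac{\eta}{5qn}=\frac{\epsilon}{20qn^2}$, and let $\mathcal A$ be the sampler with error $\delta$. By Lemma~\ref{lem:FY}, there is a $T=O(t(n,\delta))$ such that both $\mathcal A$ and inference with multiplicative error $\eta$ take at most $T$ rounds.

If two instances have the same $T$-view at $v$, inference returns the same answer at $v$ on both. Their marginals at $v$ thus agree up to a factor $\e^{2\eta}$. Now suppose that two instances, with targets $\pi$ and $\pi'$, have the same $T$-views at all vertices of a set $S$. Pinning a vertex of $S$ to the same feasible value in both keeps these views equal. So the chain rule gives
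\begin{equation}\label{eq:compare}
\pi'_S\ge \e^{-2\eta|S|}\,\pi_S .
\end{equation}

\subsubsection{The algorithm}
Let $k=\lceil\log_{4/3}(4n/\epsilon)\rceil$. The algorithm has four stages.
\begin{enumerate}
\item \emph{Decompose.} Apply Lemma~\ref{lem:LS} with $r=2T$. Remove the vertices pinned by $\tau$ from their classes and clusters, and set $Y_v=\tau_v$ for them.

\item \emph{Draft.} For $i=1,\ldots,k$, run $\mathcal A$ with fresh random bits on the partial configuration $\tau\wedge Y_{V_1\cup\cdots\cup V_{i-1}}$, which need not be feasible. Let $Y_{V_i}$ be its output on $V_i$. Vertices of color greater than $k$ get a default symbol.

\item \emph{Verify.} All clusters of color at most $k$ are tested simultaneously. For a cluster $C\subseteq V_i$, let $W_C$ be the collection of the $T$-views of its vertices in the $i$-th run. It determines the law $\nu_C$ with which $Y_C$ was drawn. If no instance has these views, reject $C$. Otherwise choose such an instance, as a function of $W_C$ only, and let $\pi^C$ be its target. Using fresh random bits, accept $C$ with probability
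\[
\min\left\{1,\ \e^{-2\eta|C|}\,\frac{\pi^C_C(Y_C)}{\nu_C(Y_C)}\right\}.
\]

\item \emph{Notify.} A node waits if it is within distance $kT$ of a rejected cluster or of a free vertex with color greater than $k$.
\end{enumerate}
Stages 1 and 3 take $O(T\log n)$ rounds, and stages 2 and 4 take $kT$ rounds each. Theorem~\ref{thm:sample} therefore follows from Lemma~\ref{lem:complete} and two claims.

\begin{claim}\label{claim:couple}
The outcome can be coupled with $X\sim\mu^\tau$ so that $X_v=Y_v$ at all nodes that do not wait.
\end{claim}
\begin{claim}\label{claim:wait}
With probability at least $1-\epsilon$, no node waits.
\end{claim}

\subsubsection{Proofs of the two claims}
A rejection invalidates the views on which nearby clusters were tested. Discarding those clusters entirely would spread the damage by $T\log n$ per color. We show that the test remains valid on the part of each cluster whose views are intact, so the damage spreads by only $T$ per color.

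\begin{proof}[Proof of Claim~\ref{claim:couple}]
Condition on the decomposition. We define $X$ on the clusters of color at most $k$, one at a time, in order of color. When $C$ is reached, let $\mathcal H$ consist of the drafts, the verdicts and the values of $X$ on the earlier clusters. Let $\rho$ be $\tau$ together with these values of $X$. By construction, $\rho$ will always be feasible.

The history $\mathcal H$ determines $W_C$. Clusters of the same color are more than $2T$ apart, so the random bits used to draft $C$ are independent of $\mathcal H$. Thus $Y_C$ has law $\nu_C$ given $\mathcal H$.

Let $S$ be the set of vertices of $C$ whose $T$-view under $\rho$ equals their view in $W_C$. This set is determined by $\mathcal H$. For every $\sigma\in\Sigma^S$,
\begin{equation}\label{eq:dominate}
\Pr[\,Y_S=\sigma\text{ and $C$ is accepted}\mid\mathcal H\,]\le\mu^\rho_S(\sigma).
\end{equation}
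Indeed, the left side is zero if no instance has the views $W_C$. Otherwise the acceptance rule bounds it by $\e^{-2\eta|C|}\pi^C_S(\sigma)$, and~\eqref{eq:compare} applies.

If $C$ is accepted, set $X_S=Y_S$. If it is rejected, draw $X_S$ with probability proportional to the difference between the two sides of~\eqref{eq:dominate}. These differences sum to the conditional probability of rejection, so $X_S$ has law $\mu_S^\rho$ given $\mathcal H$. Then draw $X_{C\setminus S}$ from $\mu_{C\setminus S}^{\rho\wedge X_S}$. Now $X_C$ has law $\mu^\rho_C$ given $\mathcal H$. After the last cluster, draw the remaining vertices from their conditional law. By the chain rule, $X\sim\mu^\tau$.

Suppose that $v$ has color $i\le k$ and $X_v\ne Y_v$. Either its cluster was rejected, or $v\notin S$. In the second case, since $B_T(v)$ meets no other cluster of color $i$, some $u\in B_T(v)$ of smaller color has $X_u\neq Y_u$. By induction on $i$, the vertex $v$ is within distance $(i-1)T$ of a rejected cluster, so it waits. Free vertices of color greater than $k$ also wait.
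\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:wait}]
Some vertex has color greater than $k$ with probability at most $\epsilon/4$.

Suppose that all clusters before $C$ were accepted. Then $X=Y$ on them, so the partial configuration on which $C$ was drafted is feasible, and $\pi^C$ is defined. On the instance chosen for $C$, the output of $\mathcal A$ on $C$ has law $\nu_C$. Therefore $\DTV{\nu_C}{\pi^C_C}\le\delta$, and $C$ is accepted with probability
\[
\sum_\sigma\min\big\{\nu_C(\sigma),\ \e^{-2\eta|C|}\pi^C_C(\sigma)\big\}\ge\e^{-2\eta|C|}(1-\delta)\ge1-\delta-2\eta|C|.
\]
Summing over the choice of the first rejected cluster, a rejection occurs with probability at most $n\delta+2\eta n\le3\epsilon/4$.
\end{proof}

\subsection{Sampling with Multiplicative Error}
In~\cite{JVV}, approximate sampling is defined with multiplicative error. For this notion the overhead disappears, and no constraints are needed.

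\begin{theorem}\label{thm:mult}
Let $\mathfrak M$ be any class of joint distributions with a $t$-round sampler of multiplicative error $\delta\le\frac{\epsilon}{8n}$. Then there is a Las Vegas sampler whose time is at most $t$ with probability at least $1-\epsilon$.
\end{theorem}
\begin{proof}
Let $Y$ be the output of the sampler. Mark each free vertex independently with probability $p=\epsilon/n$, and let the nodes within distance $t$ of a mark wait. Some node waits with probability at most $\epsilon$. It remains to give the coupling for Lemma~\ref{lem:complete}.

Let $v_1,\ldots,v_m$ be the free vertices. Let $\nu_i$ be the law of the output when we first draw the values of $v_1,\ldots,v_i$ from $\mu^\tau$, add them to the pinning, and then run the sampler. Then $\nu_0$ is the law of $Y$, $\nu_m=\mu^\tau$, and $\e^{-\delta}\mu^\tau\le\nu_i\le\e^\delta\mu^\tau$ for all $i$. Nodes outside $B_t(v_i)$ cannot see whether $v_i$ is pinned, so $\nu_i$ and $\nu_{i-1}$ have the same marginal outside this ball.

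The probability that $v_i$ is the only marked vertex is $p'=p(1-p)^{m-1}\ge p/2$. Put
\[
\psi_i=\nu_0+\frac{\nu_i-\nu_{i-1}}{p'}.
\]
Since $\e^{2\delta}-1\le4\delta\le p'$, this is a probability distribution. It has the same marginal as $\nu_0$ outside $B_t(v_i)$. If $v_i$ is the only mark, let $X$ have law $\psi_i$ and agree with $Y$ outside $B_t(v_i)$. In all other cases let $X=Y$. The law of $X$ is $\nu_0+\sum_ip'(\psi_i-\nu_0)=\nu_m=\mu^\tau$.
\end{proof}

\section{Las Vegas Sampling and Decay of Correlation}\label{sec:decay}
We first give a decay condition under which sampling takes logarithmic time. We then show that strong spatial mixing alone is not enough.

\subsection{Decay of Total Influence}

\begin{definition}[decay of total influence]
Let $\kappa\ge1$ and $0<\gamma\le1$. A class has \emph{$(\kappa,\gamma)$-decay of total influence} if, whenever a pinning $\rho'$ extends a pinning $\rho$ by a single vertex $u$,
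\[
\sum_{v\in V}\e^{\gamma\,\dist(u,v)}\,\DTV{\mu_v^{\rho'}}{\mu_v^{\rho}}\le\kappa.
\]
\end{definition}

\begin{theorem}\label{thm:influence}
Let $\mathfrak M$ be a class of locally admissible, local Gibbs distributions with $(\kappa,\gamma)$-decay of total influence. For every $\epsilon$, there is a Las Vegas sampler whose time is $O(\frac\kappa\gamma\log\frac n\epsilon)$ with probability at least $1-\epsilon$.
\end{theorem}

Fix a vertex $w$ and put $\phi(u)=\e^{-\gamma\,\dist(u,w)}$. Let $\rho,\rho'$ be pinnings, and let $D$ be the set of vertices where they differ, in value or in being pinned. We can pass from $\rho$ to $\rho'$ through their common restriction, one vertex at a time, and all intermediate configurations are feasible. Since $\phi(v)\le\phi(u)\e^{\gamma\,\dist(u,v)}$, this gives
\begin{equation}\label{eq:weighted}
\sum_{v\in V}\phi(v)\,\DTV{\mu_v^\rho}{\mu_v^{\rho'}}\le2\kappa\sum_{u\in D}\phi(u).
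\end{equation}
The term $v=w$ shows strong spatial mixing with rate $2\kappa n\e^{-\gamma r}$. Set
\[
\eta=\frac{\epsilon}{10n^3(\e n)^{4\kappa}},\qquad R=\left\lceil\frac1\gamma\ln\frac1\eta\right\rceil=O\left(\frac\kappa\gamma\log\frac n\epsilon\right).
\]
By Lemma~\ref{lem:FY}, estimates $\hat\mu_v^\rho$ with multiplicative error $\eta$ can be computed in $t=O(R)$ rounds. We take $t\ge\ell$.

\subsubsection{The algorithm}
Independent continuous priorities put the free vertices in a uniformly random order $v_1,\ldots,v_m$. Each free vertex $v$ also draws independent standard exponential variables $(E_{v,c})_{c\in\Sigma}$. For a distribution $\pi$ on $\Sigma$, let $\pick_v(\pi)$ be the symbol that minimizes $E_{v,c}/\pi(c)$. It has law $\pi$. Moreover, $\pick_v(\pi)$ and $\pick_v(\pi')$ both equal $c$ with probability at least $\min\{\pi(c),\pi'(c)\}/\sum_b\max\{\pi(b),\pi'(b)\}$. Hence they differ with probability at most $2\DTV{\pi}{\pi'}$.

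For $S\subseteq V$, the \emph{run on $S$} starts from $\tau$ and visits the free vertices of $S$ in order. It pins each vertex $v$ to $\pick_v(\hat\mu_v^\rho)$, where $\rho$ is the current pinning. The estimates have the correct support, so the run stays feasible. Let $Z^S$ be its result.
\begin{enumerate}
\item \emph{Draft.} Each free vertex $v$ simulates the run on $S_v=B_{R+t}(v)$ and sets $Y_v=Z^{S_v}_v$. On the other vertices, $Y=\tau$.

\item \emph{Verify.} A free vertex is \emph{blank} if it is the last free vertex in the scope of a factor that vanishes on $Y$. Let $\rho_i$ be $\tau$ together with the drafts of the non-blank vertices among $v_1,\ldots,v_i$. \emph{Flag} $v_i$ if, somewhere in $B_t(v_i)$, $\rho_{i-1}$ differs from the pinning that the run on $S_{v_i}$ had just before visiting $v_i$.

\item \emph{Notify.} Each vertex $w$ tosses independent coins $\xi_{w,1},\ldots,\xi_{w,n}$, each equal to $1$ with probability $p=2\eta$. It is \emph{marked} if any of them equals $1$. A node waits if it is within distance $t$ of a flagged or marked vertex.
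\end{enumerate}
All stages use only the relative order of nearby vertices, and they take $O(R)$ rounds. Theorem~\ref{thm:influence} follows from Lemma~\ref{lem:complete} and two claims.

\begin{claim}\label{claim:wait2}
With probability at least $1-\epsilon$, no node waits.
\end{claim}
\begin{claim}\label{claim:couple2}
The outcome can be coupled with $X\sim\mu^\tau$ so that $X_v=Y_v$ at all nodes that do not wait.
\end{claim}

\subsubsection{Proofs of the two claims}
\begin{proof}[Proof of Claim~\ref{claim:wait2}]
Fix a free vertex $w$ and a set $S\supseteq B_R(w)$. Reveal the order one vertex at a time, and compare the runs on $S$ and on $V$. Let $\Phi_i$ be the sum of $\phi$ over the vertices where their pinnings differ after $v_1,\ldots,v_i$ have been considered.

The next vertex $v$ is uniform among the $m-i$ remaining ones. If $v\notin S$, it adds at most $\e^{-\gamma R}$ to the sum. If $v\in S$, it adds $\phi(v)$ with probability at most $2\,d_{\mathrm{TV}}(\mu_v^\rho,\mu_v^{\rho'})+4\eta$, where $\rho,\rho'$ are the two current pinnings. By~\eqref{eq:weighted},
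\[
\mathbb E[\Phi_{i+1}]\le\left(1+\frac{4\kappa}{m-i}\right)\mathbb E[\Phi_i]+5\eta.
\]
Since $\Phi_0=0$, $\phi(w)=1$ and $\prod_{j\le m}(1+4\kappa/j)\le(\e n)^{4\kappa}$, we obtain
\[
\Pr[Z^S_w\ne Z^V_w]\le\mathbb E[\Phi_m]\le5\eta n(\e n)^{4\kappa}=\frac{\epsilon}{2n^2}.
\]
So with probability at least $1-\epsilon/2$, we have $Z^{S_v}_w=Z^V_w$ for all free $v$ and all $w\in B_t(v)$. In that case $Y=Z^V$ is feasible, and no vertex is blank or flagged. Some vertex is marked with probability at most $n^2p\le\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:couple2}]
Condition on the order, and let $\mathcal F_i$ be generated by the exponential variables of $v_1,\ldots,v_i$. Then $\mathcal F_i$ determines $\rho_i$, and $\mathcal F_{i-1}$ determines whether $v_i$ is flagged. Every factor that vanishes on $Y$ involves a blank vertex, so each $\rho_i$ is feasible by local admissibility. If $v_i$ is not flagged, then $Y_{v_i}$ has law $\hat\mu_{v_i}^{\rho_{i-1}}$ given $\mathcal F_{i-1}$. In that case $v_i$ is not blank, because its own run is feasible and $t\ge\ell$.

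We correct the steps in reverse order. We construct configurations $X^{m},X^{m-1},\ldots,X^0$ such that $X^i$ has law $\mu^{\rho_i}$ given $\mathcal F_i$ and uses only coins with index greater than $i$. First draw $X^m$ from $\mu^{\rho_m}$. It agrees with $Y$ at all unflagged vertices.

Suppose that $X^i$ is constructed, and write $v=v_i$. Choose a symbol $c$ as follows, with fresh randomness for each draw.
\begin{itemize}
\item If $v$ is flagged, draw $c$ from $\mu_v^{\rho_{i-1}}$.
\item If $v$ is not flagged and $\xi_{v,i}=0$, let $c=Y_v$.
\item Otherwise, draw $c$ from $\big(\mu_v^{\rho_{i-1}}-(1-p)\hat\mu_v^{\rho_{i-1}}\big)/p$. This is a distribution because $1-p\le\e^{-\eta}$.
\end{itemize}
Given $\mathcal F_{i-1}$, the symbol $c$ has law $\mu_v^{\rho_{i-1}}$. Given $\mathcal F_i$ and $c$, the configuration $X^i$ still has law $\mu^{\rho_i}$. Let $\rho'$ extend $\rho_{i-1}$ by the value $c$ at $v$. It suffices to construct $X^{i-1}$ with law $\mu^{\rho'}$ given $\mathcal F_i$ and $c$.

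If $\rho'=\rho_i$, let $X^{i-1}=X^i$. Otherwise $v$ is flagged or marked. Start with $\sigma=\rho_i$ and $\sigma'=\rho'$, and scan once through the vertices $w$ not pinned by $\rho'$. If $\sigma$ and $\sigma'$ differ somewhere in $B_t(w)$, skip $w$. If they do not, then $\mu_w^{\sigma'}\ge\e^{-2\eta}\mu_w^\sigma\ge(1-p)\mu_w^\sigma$, and we extend both pinnings to $w$:
\begin{itemize}
\item $\sigma$ receives the value $X^i_w$;
\item $\sigma'$ receives the same value if $\xi_{w,i}=0$, and a fresh draw from $\big(\mu_w^{\sigma'}-(1-p)\mu_w^\sigma\big)/p$ otherwise.
\end{itemize}
Given everything revealed in the scan so far, $X^i_w$ has law $\mu_w^\sigma$, so the value added to $\sigma'$ has law $\mu_w^{\sigma'}$. At the end of the scan, draw $X^{i-1}$ from $\mu^{\sigma'}$. It has law $\mu^{\rho'}$, as required.

During the scan, $\sigma$ and $\sigma'$ differ only at $v$ and at marked vertices. Hence $X^{i-1}$ and $X^i$ differ only at waiting nodes. The configuration $X=X^0$ proves the claim.
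\end{proof}

The hardcore model gives each independent set $I$ the weight $\lambda^{|I|}$. For $\Delta\ge3$, its uniqueness threshold is $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\begin{corollary}
Let $0<\theta<1$ and $\lambda\le(1-\theta)\lambda_c(\Delta)$. On graphs of maximum degree at most $\Delta$, the hardcore model has a Las Vegas sampler whose time is $O(\theta^{-2}\log\frac n\epsilon)$ with probability at least $1-\epsilon$. The implied constant is absolute.
\end{corollary}
\begin{proof}
The model is a locally admissible, local Gibbs distribution. The \emph{influence} of $u$ on $v$ is the change in the occupation probability of $v$ when $u$ is switched from unoccupied to occupied. Its absolute value bounds the effect on the marginal of $v$ of pinning $u$.

Chen, Liu and Vigoda~\cite{CLV} prove two facts under every pinning. First, the influence of $u$ on $v$ is the sum of the influences of the root on the free copies of $v$ in the self-avoiding walk tree rooted at $u$. Second, the absolute influences of the root on depth $j$ of that tree sum to at most $c_1(1-c_2\theta)^j$, for absolute constants $c_1>0$ and $0<c_2<1$. Every copy of $v$ has depth at least $\dist(u,v)$. Theorem~\ref{thm:influence} thus applies with $\gamma=c_2\theta/2$ and $\kappa=O(1/\theta)$.
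\end{proof}
For fixed $\Delta$ and $\lambda>0$, this matches the $\Omega(\log n)$ lower bound of~\cite{FSY,GJL}.

\subsection{Strong Spatial Mixing Is Not Enough}

\begin{theorem}\label{thm:lower}
There is a class of locally admissible, local Gibbs distributions with $q\le n$ that has strong spatial mixing with exponential decay at rate $1/2$, but for which sampling with error $1/2$ takes
\[
\Omega\left(\log n\cdot\frac{\log\log n}{\log\log\log n}\right)
\]
rounds.
\end{theorem}
By Lemma~\ref{lem:FY}, inference for this class takes $O(\log\frac n\delta)$ rounds. The lower bound also applies to both kinds of exact sampling.

\subsubsection{The distribution}
For every large integer $g$, there is a connected graph $H$ with girth greater than $4g+4$, chromatic number greater than $4g+2$, maximum degree $d=O(g^2)$, and $h=g^{O(g)}$ vertices. This is Erd\H os's construction~\cite{Erdos}: take a random graph with $g^{20g}$ vertices and average degree $g^2$, delete the vertices that lie on short cycles or have degree above $10g^2$, and keep a component of largest chromatic number. At each vertex of $H$, assign the incident edges to distinct coordinates in $[d]$.

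Set $K=2g+1$ and $\zeta=1/(10Kh^24^h)$, and define
\[
M_K=1,\qquad M_{i-1}=2M_i^4/\zeta^2,\qquad s_0=\lceil\log_2(10hM_0)\rceil,\qquad s_i=s_0(d+1)^i.
\]
Then $s_0=O(4^Kh)$ and $s_K=g^{O(g)}$. For large $n$, choose $g=\Theta(\log\log n/\log\log\log n)$ such that $h,s_K\le\log_2n$.

Let $\mathbb F_i$ be the field with $2^{s_i}$ elements. A symbol is a sequence of layers $z=(z^0,\ldots,z^K)$, with $z^0\in\mathbb F_0$ and $z^i\in\mathbb F_{i-1}^{\,d}$ for $i\ge1$. The prefix $z^{\le i}$ has $s_i$ bits, and we read it as an element of $\mathbb F_i$. Thus $q=2^{s_K}\le n$. Two symbols $z_u,z_v$ \emph{satisfy} the edge $e=uv$ of $H$ if
\begin{equation}\label{eq:game}
z_u^i(e)+z_v^i(e)=z_u^{\le i-1}\cdot z_v^{\le i-1}\qquad\text{for all }1\le i\le K,
\end{equation}
where $z_u^i(e)$ is the coordinate assigned to $e$ at $u$.

Let $L=\lceil\log_2n\rceil$. To build the network $G$, replace each vertex of $H$ by a \emph{spider}: a center with one path of length $L$ for each incident edge. For each edge of $H$, join the two corresponding tips by a \emph{link}. This uses $O(\log^3n)$ nodes. Attach a path of unconstrained nodes to one center, so that there are exactly $n$ nodes. Every node may be told the whole network and all the factors.

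Number the edges of the spiders $1,2,\ldots$. Edge number $j$ costs $2^jn$ if its endpoints carry different symbols. A link costs $1$ if the symbols at its ends violate~\eqref{eq:game}. For a small $\beta>0$, let $\mu$ be proportional to $\beta^{\text{total cost}}$. All factors are positive and pairwise, so $\mu$ is a locally admissible, local Gibbs distribution.

As $\beta\to0$, the distribution $\mu^\tau$ tends to the uniform distribution $\bar\mu^\tau$ on the cheapest extensions of $\tau$. There are finitely many pinnings, so we may fix $\beta$ such that $\DTV{\mu^\tau}{\bar\mu^\tau}\le2^{-n}$ for all $\tau$.

\begin{claim}\label{claim:local}
The marginal $\bar\mu^\tau_w$ depends only on the restriction of $\tau$ to $B_{4L+1}(w)$. With the empty pinning, the symbols at the centers satisfy every edge of $H$, and each of their layers $z^0$ is uniform.
\end{claim}
\begin{proof}
The unconstrained nodes are independent of all others, so we ignore them. Distinct sets of spider edges differ in cost by at least $2n$, and all links together cost less than $n$. A cheapest extension therefore minimizes the cost of each spider separately, and the set of paying edges in each spider is unique.

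A spider without pins carries a single symbol. In a spider with pins, every component left after removing the paying edges contains a pin, since otherwise it could copy the symbol of an adjacent component and lower the cost. So the symbols on such a spider are determined by its own pins.

Links between two spiders with pins have a fixed cost. All other links can be satisfied simultaneously, by choosing the symbols of the unpinned spiders layer by layer. Layer $0$ is arbitrary. Given the earlier layers, equation~\eqref{eq:game} prescribes one coordinate of layer $i$ if one of the two spiders has pins, and the sum of two coordinates if neither has. Different links involve different coordinates. The number of choices for a layer is thus independent of the earlier layers. Hence $\bar\mu^\tau$ is generated by choosing each layer uniformly subject to these equations.

Consider one unpinned spider. Given all earlier layers of all spiders, its coordinates towards spiders with pins are determined by its own prefix and the symbols at the adjacent tips. Its other coordinates are independent and uniform. So the law of its symbol depends only on the pins in the adjacent spiders. These are within distance $4L+1$ of each of its nodes.
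\end{proof}

Suppose that the nearest disagreement of two pinnings is at distance $r>4L+1$ from $w$. By the claim, their marginals at $w$ under $\mu$ are within $2^{1-n}\le2^{-r}$ of each other. So $\mu$ has strong spatial mixing with rate $2^{4L+1}2^{-r}=\poly(n)\,2^{-r}$.

\subsubsection{Proof of Theorem~\ref{thm:lower}}
Let $\omega=(\omega_v)_{v\in V(H)}$ have independent coordinates, and let $Z$ be a function of $\omega$ with finite range. At an outcome $\omega$, say that $Z$ is \emph{$M$-predictable from} $A\subseteq V(H)$ if the value $z=Z(\omega)$ satisfies $\Pr[Z=z\mid\omega_A]\ge1/M$. Any function of $Z$ is then also $M$-predictable from $A$.

\begin{lemma}\label{lem:predict}
Let $x,a,y,b$ be functions of $\omega$ with values in a finite field, and let $A,B\subseteq V(H)$. The probability that all of the following hold is at most $\sqrt{2M^4/M'}$:
\begin{itemize}
\item $a+b=xy$;
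\item $(x,a)$ is $M$-predictable from $A$, and $(y,b)$ is $M$-predictable from $B$;
\item neither $x$ nor $y$ is $M'$-predictable from $A\cap B$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition on $\omega_{A\cap B}$ throughout. Let $\mathcal P$ be the random set of pairs $(x_0,a_0)$ such that $\Pr[(x,a)=(x_0,a_0)\mid\omega_A]\ge1/M$ and $\Pr[x=x_0]<1/M'$. Define $\mathcal L$ in the same way from $(y,b)$ and $B$. These two sets are independent.

Put $f(P)=\Pr[P\in\mathcal P]$ and $f'(l)=\Pr[l\in\mathcal L]$. By Markov's inequality, $f(P)\le M\Pr[(x,a)=P]$. Hence $\sum_Pf(P)\le M$ and $f\le M/M'$. The same bounds hold for $f'$.

Regard $(x_0,a_0)$ as a point, and $(y_0,b_0)$ as the line of all points satisfying $a_0+b_0=x_0y_0$. The event in the lemma forces an incidence between $\mathcal P$ and $\mathcal L$, so its probability is at most $I=\sum_lf'(l)\sum_{P\in l}f(P)$. Two distinct points lie on at most one line. By the Cauchy--Schwarz inequality, treating $P\ne Q$ and $P=Q$ separately,
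\[
I^2\le M\sum_{P,Q}f(P)f(Q)\sum_{l\ni P,Q}f'(l)\le M\left(M^2\cdot\frac M{M'}+\frac{M^2}{M'}\cdot M\right)=\frac{2M^4}{M'}.\qedhere
\]
\end{proof}

Suppose that a sampler with error $1/2$ takes at most $gL$ rounds, and run it with the empty pinning. Let $\omega_v$ consist of the random bits in the spider of $v$, including the padding path if it is attached there. Let $Z_v$ be the output at the center of that spider. Then $Z_v$ depends only on the $\omega_u$ with $\dist_H(u,v)\le g$.

Call a value \emph{heavy} at $v$ if $Z_v^0$ takes it with probability at least $1/M_0$. There are at most $M_0$ such values. Consider the event that the centers satisfy all edges of $H$ and none has a heavy value in layer $0$. By Claim~\ref{claim:local}, its probability under $\bar\mu$ is at least $1-hM_02^{-s_0}\ge9/10$. Its probability under the sampler is therefore at least $9/10-1/2-2^{-n}>1/10$.

Apply Lemma~\ref{lem:predict} to equation~\eqref{eq:game}, with $M=M_i$ and $M'=M_{i-1}$, for every layer $i$, every edge, and all sets $A,B$. The exceptional events have total probability at most $Kh^24^h\zeta=1/10$. We can thus fix an outcome $\omega$ with three properties.
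\begin{enumerate}
\item[(a)] Each $Z_v$ is $M_K$-predictable from the ball of radius $g$ around $v$ in $H$.
\item[(b)] No $Z_v^0$ is $M_0$-predictable from the empty set.
\item[(c)] Let $uv$ be an edge and $1\le i\le K$. If $Z_u^{\le i}$ and $Z_v^{\le i}$ are $M_i$-predictable from $A$ and $B$ respectively, then $Z_u^{\le i-1}$ or $Z_v^{\le i-1}$ is $M_{i-1}$-predictable from $A\cap B$.
\end{enumerate}
We use these properties to color $H$ with too few colors.

Regard the edges of $H$ as segments of length $1$, and put $r_i=(i-1)/2$. An \emph{$i$-anchor} of $v$ is a point $c$ such that:
\begin{itemize}
\item $c$ is a vertex if $i$ is odd, and the midpoint of an edge if $i$ is even;
\item $\dist_H(v,c)\le g-r_i$;
\item $Z_v^{\le i}$ is $M_i$-predictable from some set of vertices within distance $r_i$ of $c$.
\end{itemize}
By (a), $v$ is its own $K$-anchor. By (b), it has no $0$-anchor, since $r_0<0$. Let $i(v)\in[K]$ be the least $i$ for which $v$ has an $i$-anchor, and fix such an anchor $c_v$.

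We claim that adjacent vertices $u,v$ with $i(u)=i(v)=i$ have $c_u=c_v$. Suppose not. The two anchors are of the same type, so they are at distance at least $1$. Let $A$ and $B$ be their predicting sets. By (c) and symmetry, we may assume that $Z_u^{\le i-1}$ is $M_{i-1}$-predictable from $A\cap B$. Let $c$ be the point at distance $1/2$ from $c_u$ on the shortest path to $c_v$.

All these points and sets lie within distance $g+1$ of $u$. By the girth bound, this ball is a tree whose distances agree with those of $H$. For $w\in A\cap B$, the point $c$ therefore lies on the path from $w$ to $c_u$ or on the path from $w$ to $c_v$. As $c$ is at distance at least $1/2$ from both anchors, $\dist_H(w,c)\le r_i-\frac12=r_{i-1}$. Also $\dist_H(u,c)\le g-r_i+\frac12=g-r_{i-1}$. So $c$ is an $(i-1)$-anchor of $u$, contradicting the choice of $i(u)$.

Consequently, each component of the subgraph induced by $\{v\mid i(v)=i\}$ lies within distance $g$ of a single point, and is a tree. Thus $V(H)$ is partitioned into $K$ induced forests, and $H$ can be colored with $2K=4g+2$ colors. This contradicts the choice of $H$. Every sampler with error $1/2$ therefore takes more than $gL$ rounds, which proves the theorem.\qed

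\section{Conclusion}\label{sec:conclusion}
For self-reducible problems, Las Vegas sampling is equivalent to the two approximate tasks up to polylogarithmic factors, with no assumption on the distribution. For local Gibbs distributions, it is at most a logarithmic factor slower than approximate sampling. Sampling can, however, be slower than inference by an unbounded factor.

We have not determined the optimal overheads. For the time of the slowest node, our overhead over inference is still $O(\log^2n)$, and our lower bound is $\Omega(\log\log n/\log\log\log n)$. We do not know whether the factor $\log n$ in Theorem~\ref{thm:sample} is necessary, or whether that theorem holds without local constraints. Our upper bounds concern Las Vegas sampling, and we claim no improvement for fixed-time exact sampling. Finally, the lower bound uses an alphabet that grows with $n$. Does strong spatial mixing give $O(\log n)$-round sampling when the alphabet and the degrees are bounded?

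\begin{thebibliography}{99}
\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.}, 2022.
\bibitem{ABC} N.~Anari, C.~Baronio, CJ~Chen, A.~Haqi, F.~Koehler, A.~Li, and T.-D.~Vuong. Parallel sampling via autospeculation. arXiv:2511.07869.
\bibitem{AGR} N.~Anari, R.~Gao, and A.~Rubinstein. Parallel sampling via counting. In \emph{STOC}, 2024. arXiv:2408.09442.
\bibitem{Balliu} A.~Balliu, S.~Brandt, X.~Coiteux-Roy, F.~d'Amore, M.~Equi, F.~Le~Gall, H.~Lievonen, A.~Modanese, D.~Olivetti, M.-O.~Renou, J.~Suomela, L.~Tendick, and I.~Veeren. Distributed quantum advantage for local problems. arXiv:2411.03240.
\bibitem{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.}, 1994.
\bibitem{CLV} Z.~Chen, K.~Liu, and E.~Vigoda. Rapid mixing of Glauber dynamics up to uniqueness via contraction. In \emph{FOCS}, 2020. arXiv:2004.09083.
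\bibitem{Erdos} P.~Erd\H os. Graph theory and probability. \emph{Canad. J. Math.}, 1959.
\bibitem{FSY} W.~Feng, Y.~Sun, and Y.~Yin. What can be sampled locally? In \emph{PODC}, 2017. arXiv:1702.00142.
\bibitem{FY} W.~Feng and Y.~Yin. On local distributed sampling and counting. In \emph{PODC}, 2018. arXiv:1802.06686.
\bibitem{FJY} X.~Fu, Y.~Jiang, and Y.~Yin. Perfect simulation of Las Vegas algorithms via local computation. arXiv:2311.11679.
\bibitem{GKM} M.~Ghaffari, F.~Kuhn, and Y.~Maus. On the complexity of local distributed graph problems. In \emph{STOC}, 2017.
\bibitem{GLMP} A.~G\"obel, J.~Liu, P.~Manurangsi, and M.~Pappik. Perfect sampling from rapid mixing. Preprint, 2024.
\bibitem{GJL} H.~Guo, M.~Jerrum, and J.~Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM}, 2019. arXiv:1611.01647.
\bibitem{JVV} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 1986.
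\bibitem{LS} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 1993.
\bibitem{LWYZ} H.~Liu, C.~Wang, Y.~Yin, and C.~Zhou. Exact local sampling from coupling independence. arXiv:2612.31093.
\bibitem{LY} H.~Liu and Y.~Yin. Simple parallel algorithms for single-site dynamics. In \emph{STOC}, 2022.
\bibitem{PS} S.~Pemmaraju and J.~Sobel. Exact distributed sampling. arXiv:2303.02714.
\end{thebibliography}

\end{document}
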